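\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\score}{\textsc{$k$-Subgraph Scoring}}
\newcommand{\Uin}{U_{\mathrm{in}}}
\newcommand{\Uout}{U_{\mathrm{out}}}

\title{A Dichotomy for Parameterized Subexponential-Time Algorithms for Weighted Problems in Hereditary Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many weighted problems that ask for $k$ vertices can be solved in time $2^{\Oh(k^{1-\delta})}n^{\Oh(1)}$ on planar graphs and, more generally, on graphs excluding a minor. The algorithms rely on separators that contain few vertices of the unknown solution. We determine exactly how far this phenomenon extends.

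We prove that a hereditary graph class admits pattern-sparse tree decompositions if and only if it has strongly sublinear separators and contains no \emph{short books}. A short book consists of $s$ vertices and $2^s$ disjoint connected sets of size $s^{1+o(1)}$, each adjacent to all $s$ vertices. This characterization is unconditional. On every such class we obtain randomized $2^{\Oh(k^{1-\delta})}n^{\Oh(1)}$-time algorithms for \score{} and other weighted problems with possibly disconnected solutions. Examples include intersection graphs of balls of bounded ply in any fixed dimension and all bounded-degree classes with strongly sublinear separators. On every other hereditary class, such an algorithm for \score{} would give circuits of size $2^{m^{1-\varepsilon}}$ for $3$-SAT with $m$ clauses, for infinitely many $m$.

In particular, small separators alone are not enough. On a class of segment graphs with separators of size $\Oh(\sqrt n)$, even time $2^{o(k)}n^{\Oh(1)}$ would imply $\mathsf{FPT}=\mathsf{W}[1]$.
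\end{abstract}

\section{Introduction}

When running time is measured in the number $n$ of vertices, subexponential algorithms on planar graphs have a simple explanation. The method of Lipton and Tarjan~\cite{LT} needs only small balanced separators, and it works in every hereditary class with separators of size $\Oh(n^{1-\varepsilon})$.

No comparable explanation is known when running time is measured in the size $k$ of the solution. Bidimensionality~\cite{DFHT} depends on grid minors, which say nothing about weights or arc directions. The pattern covering theorem of Fomin et al.~\cite{FLMPPS} handles both, for connected solutions in apex-minor-free graphs. Marx and Pilipczuk~\cite{MP} proved an analogue for connected solutions in graphs of polynomial growth.

Nederlof~\cite{Ned} treated disconnected patterns in planar graphs by using separators that may be large but contain few vertices of the solution. Bentert, Fomin, and Golovach~\cite{BFG} developed this idea into a framework for weighted problems. Their problem \score{} includes \textsc{Densest $k$-Subgraph}, \textsc{Weighted Partial Vertex Cover}, and \textsc{Maximum $(k,n-k)$-Cut}, and they solve it on planar graphs in time $2^{\tilde{\Oh}(\sqrt k)}n^{2.49}$. Marx, Pilipczuk, and Pilipczuk~\cite{MPP} expressed the underlying structure as a \emph{pattern-sparse tree decomposition} and constructed it for all classes excluding a minor.

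Each of these results uses a special feature of its class: an embedding, an excluded minor, or a bound on the volume of balls. We ask what is actually needed.
\begin{quote}
On which hereditary graph classes can weighted $k$-vertex patterns be found in time $2^{\Oh(k^{1-\delta})}n^{\Oh(1)}$ for some $\delta>0$?
\end{quote}
We show that there are exactly two obstructions. One is the absence of small separators. The other is a large family of alternative ways to connect the same few vertices.

\subsection{Our Results}

\begin{definition}
An \emph{$(s,\ell)$-book} in a graph $G$ consists of a set of $s$ vertices, the \emph{spine}, and $2^s$ pairwise disjoint connected vertex sets outside the spine, the \emph{pages}. Each page has at most $\ell$ vertices and contains a neighbor of every spine vertex.

A class \emph{has short books} if, for every $\varepsilon>0$, its graphs contain $(s,s^{1+\varepsilon})$-books for infinitely many $s$. A hereditary class is \emph{tame} if it has strongly sublinear separators and does not have short books.
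\end{definition}

The next definition is the notion of~\cite{MPP}, with the square root replaced by an arbitrary power below one. Throughout, for $2\le k\le n$, we write $\lambda=\log(2k\log n)$.

\begin{definition}\label{def:sparse}
A class $\G$ \emph{admits pattern-sparse tree decompositions} if there are $c,\delta>0$ with the following property. For every $n$-vertex $G\in\G$ and $2\le k\le n$, there is a random induced subgraph $G'$ of $G$ with a tree decomposition of width at most $2^{c\lambda}$ such that, for each $Z\subseteq V(G)$ with $|Z|\le k$, with probability at least $2^{-ck^{1-\delta}}n^{-c}$,
\[
Z\subseteq V(G')\quad\text{and every bag contains at most }k^{1-\delta}\lambda^c\text{ vertices of }Z.
\]
\end{definition}

\begin{theorem}\label{thm:char}
A hereditary class admits pattern-sparse tree decompositions if and only if it is tame.
\end{theorem}

The same line separates the easy and the hard cases of \score. For the hard side we use the following assumption.

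\begin{hypothesis}\label{hyp}
For every $\varepsilon>0$ and all sufficiently large $m$, every Boolean circuit deciding satisfiability of $3$-CNF formulas with $m$ clauses has size at least $2^{m^{1-\varepsilon}}$.
\end{hypothesis}

We use circuits and all large $m$ because the obstructions in an arbitrary class may be hard to construct and may occur only at widely spaced sizes. We do not assume the Exponential Time Hypothesis. Recent manuscripts report subexponential algorithms for $3$-SAT; see the account in~\cite{ELSX}. The savings described there are polylogarithmic factors in the exponent, which is compatible with Hypothesis~\ref{hyp}.

\begin{theorem}\label{thm:dich}
Let $\G$ be a hereditary class.
\begin{enumerate}
\item[(a)] If $\G$ is tame, then for some $\delta>0$ the following problems have bounded-error randomized algorithms on $\G$ with running time $2^{\Oh(k^{1-\delta})}n^{\Oh(1)}$:
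\begin{itemize}
\item \score,
\item \textsc{Maximum-Weight Induced Forest} and \textsc{Induced Matching},
\item \textsc{Steiner Partition},
\item \textsc{Weighted Directed $k$-Path},
\item \textsc{Weighted Subgraph Isomorphism} for connected patterns of bounded degree.
\end{itemize}
\item[(b)] If $\G$ is not tame and Hypothesis~\ref{hyp} holds, then \score{} has no such algorithm on $\G$ for any $\delta>0$.
\end{enumerate}
\end{theorem}

Tameness is often easy to check. In Section~\ref{sec:classes} we verify it for classes excluding a minor, graphs drawable with a bounded number of crossings per edge, intersection graphs of balls of bounded ply in fixed dimension, and all bounded-degree classes with strongly sublinear separators. The last family contains the classes of polynomial growth.

Short books also occur in natural classes. For one of them we prove a stronger lower bound from a standard assumption.

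\begin{theorem}\label{thm:comb}
There is a hereditary class of $C_4$-free intersection graphs of horizontal and vertical segments, with balanced separators of size $\Oh(\sqrt n)$, for which the following holds. If \score{} on this class can be solved deterministically in time $2^{k/\sigma(k)}n^{\Oh(1)}$ for a computable, nondecreasing, unbounded function $\sigma$, then $\mathsf{FPT}=\mathsf{W}[1]$.
\end{theorem}

We classify the existence of $\delta$ and do not optimize its value. On planar and minor-free graphs, the algorithms of~\cite{BFG,MPP} remain faster.

\subsection{Our Methods}

Fix an unknown solution $Z$. The main task is to split a known set $X$ in a balanced way. We may delete arbitrarily many vertices outside $Z$, and we may keep a separator of size $(k\log n)^{\Oh(1)}$ that contains few vertices of $Z$.

Strongly sublinear separators give a random separator that, apart from a few exceptional vertices, contains each vertex with probability at most $1/t$. Here $t$ is a small power of $k$. This separator meets $Z$ in about $k/t$ vertices, but it can be huge. Guessing these vertices costs $\log n$ bits each, which is too much. We repair the separator in three steps.

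First, we enlarge $X$ in rounds. Each round adds a maximal family of disjoint small connected sets with many neighbors in the current set. The absence of short books limits the growth. We reach a set $W$ with $\log|W|$ much smaller than $t$, up to logarithmic factors. Large connected sets outside $W$ have few neighbors in $W$, except in a last layer that contains little of $Z$. For each vertex of $Z$ on the separator, we can now afford to guess the \emph{boundary} of its component in $G-W$.

Second, we divide the components with the guessed boundaries into an inner and an outer zone. We keep the old separator in the inner zone and detach the outer zone entirely. A division by distance from $W$ fails, because too many components of the solution may cross it. Instead, the inner zone is the union of all connected sets that have many neighbors in $W$ relative to their size. Lemma~\ref{lem:rich} shows that, once a few vertices of $W$ are disregarded, each solution component crosses the zone boundary for at most one of many thresholds.

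Third, the components that remain in the way have small total size. We move them to the outer zone by random separation~\cite{CCC}.

Finally, we must avoid paying for such a split at every level of a recursion. Following an idea of Nederlof~\cite{Ned}, we split only after many vertices of the solution have been encountered. This happens rarely.

For the lower bounds, a book serves as a lookup table. Its spine stores a bit string, and each page checks one possible value of a substring.

\section{Preliminaries}

Graphs are finite and simple, and logarithms have base two. A digraph belongs to a class if its underlying undirected graph does. A class is \emph{hereditary} if it is closed under induced subgraphs. Constants in $\Oh$-notation may depend on the class. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. We write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$.

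For $X\subseteq V(G)$, a set $S$ is \emph{$X$-balanced} if each component of $G-S$ contains at most $2|X|/3$ vertices of $X$. A \emph{balanced separator} is a $V(G)$-balanced set. A class has \emph{strongly sublinear separators} if, for some $\beta<1$, its $n$-vertex graphs have balanced separators of size $\Oh(n^\beta)$.

We use tree decompositions as in~\cite{Book}. For every $X$, every tree decomposition has a bag whose removal leaves at most $|X|/2$ vertices of $X$ in each component. An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins an ancestor and a descendant. Each vertex counts as its own ancestor, and the \emph{depth} is the maximum number of ancestors of a vertex. Every connected set has a \emph{top} vertex that is an ancestor of all its vertices. Restricting the ancestor relation gives an elimination forest of any induced subgraph.

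For constants $c,\delta>0$ we have
\begin{equation}\label{eq:absorb}
2^{\Oh(k^{1-\delta}\lambda^c)}\le 2^{\Oh(k^{1-\delta/2})}\,n.
\end{equation}
This is immediate if $\lambda^c\le k^{\delta/2}$. Otherwise $k\le\lambda^{\Oh(1)}$, so $\lambda=\Oh(1+\log\log n)$ and the exponent on the left is polynomial in $1+\log\log n$.

\subsection{Problem Definitions}

All weights are integers given in binary. An instance of \score{}~\cite{BFG} consists of a digraph, positive integer vertex costs, vertex and arc weights, coefficients $\alpha_1,\alpha_2,\alpha_3,\beta$, an integer $k$, and a threshold. The \emph{score} of a vertex set $Z$ is
\[
\alpha_1\,w(\text{arcs inside }Z)+\alpha_2\,w(\text{arcs leaving }Z)+\alpha_3\,w(\text{arcs entering }Z)+\beta\,w(Z).
\]
The question is whether the score of some set of total cost exactly $k$ reaches the threshold.

In the induced forest and induced matching problems, we seek a maximum-weight induced subgraph of the required kind on at most $k$ vertices. In \textsc{Steiner Partition}, we are given nonnegative edge weights and disjoint nonempty terminal sets. We seek a minimum-weight subgraph on at most $k$ vertices in which each terminal set lies in a component of its own. The path and subgraph isomorphism problems ask for a minimum-weight copy of the given $k$-vertex pattern.

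\subsection{Results Used in our Algorithm}

A \emph{model} of a graph $H$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $H$, so that adjacent vertices receive adjacent sets. If all branch sets induce graphs of radius at most $r$, then $H$ is a \emph{depth-$r$ minor}. Let $\nabla_r(G)$ be the maximum of $|E(H)|/|V(H)|$ over these minors.

\begin{lemma}[Dvo\v{r}\'ak and Norin~\cite{DN}]\label{lem:DN}
A hereditary class has strongly sublinear separators if and only if there is an integer $a$ such that all its graphs satisfy $\nabla_r(G)\le(r+2)^a$ for all $r\ge0$.
\end{lemma}

In particular, graphs in such a class have bounded degeneracy. We fix an orientation with out-degrees at most a constant $d$, unrelated to any arc directions in the input. We write $N^+[C]$ for $C$ together with its out-neighbors.

The following is a form of the neighborhood bound of Gajarsk\'y et al.~\cite{Gaj}. We repeat the argument to show the dependence on $L$.

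\begin{lemma}\label{lem:nbhd}
Let $G$ belong to a hereditary class with strongly sublinear separators. Let $W\subseteq V(G)$, and let $\mathcal C$ be a family of disjoint connected sets outside $W$, each with at most $L\ge2$ vertices. The sets $N(C)\cap W$ with $C\in\mathcal C$ take at most $2^{L^{\Oh(1)}}|W|$ distinct nonempty values.
\end{lemma}
\begin{proof}
Start with the edgeless graph $F$ on $W$ and process the sets $C$ in turn. If $N(C)\cap W$ contains two vertices that are nonadjacent in $F$, add one such edge, realized by contracting $C$ into one of its ends. The resulting $F$ is a depth-$L$ minor. With $\nabla=\nabla_L(G)$, it has at most $\nabla|W|$ edges and is $2\nabla$-degenerate. Hence it has at most $4^\nabla|W|$ nonempty cliques. Each $C$ either added an edge or has a clique of $F$ as its neighborhood in $W$.
\end{proof}

We also use the Dreyfus--Wagner dynamic program~\cite{DW} in its form for groups. Given $p$ vertex sets, it finds a smallest connected set meeting all of them in time $3^pn^{\Oh(1)}$.

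\section{The Framework}

This section proves the following theorem. By~\eqref{eq:absorb}, it implies the ``if'' direction of Theorem~\ref{thm:char}.

\begin{theorem}\label{thm:main}
For every tame class $\G$ there are $\delta>0$ and a randomized algorithm with the following behavior. Given an $n$-vertex $G\in\G$ and $2\le k\le n$, it runs in time $2^{\Oh(k^{1-\delta}\lambda)}n^{\Oh(1)}$ and outputs an induced subgraph $G'$ with a tree decomposition of width $2^{\Oh(\lambda)}$. For every set $Z$ of at most $k$ vertices, with probability at least $2^{-\Oh(k^{1-\delta}\lambda^2)}$, the graph $G'$ contains $Z$ and every bag contains at most $k^{1-\delta}\lambda^{\Oh(1)}$ vertices of $Z$.
\end{theorem}

We develop three tools, combine them into a splitting step, and then give the recursion. Fix a tame class $\G$. There are constants $\varepsilon>0$ and $s_0$ such that no graph of $\G$ has an $(s,s^{1+\varepsilon})$-book with $s\ge s_0$.

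\subsection{Random Separators}

We begin with a version of the ball-growing argument of Plotkin, Rao, and Smith~\cite{PRS}. Vertex costs and exceptional vertices were introduced into this argument by Dvo\v{r}\'ak~\cite{Dv18,Dv20}. We need bounds that depend on $|X|$ in place of $n$. The lemma holds for all graphs, and we use it again for the lower bounds.

\begin{lemma}\label{lem:prs}
Let $G$ have nonnegative vertex costs of total one, let $\emptyset\ne X\subseteq V(G)$, let $\tau\ge1$ be an integer, and let $H$ have maximum degree $\Delta$. Put $\rho=\tau\lceil\log(4\tau|X|)\rceil$. In time polynomial in the input size and $\tau$, one can find
\begin{itemize}
\item a model of $H$ whose branch sets have radius at most $2\rho$, or
\item an $X$-balanced set $D\cup M$, where $D$ costs at most $2/\tau$ and $|M|\le|V(H)|(2\rho\Delta+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Add $1/|X|$ to the cost of each vertex of $X$. Call the new costs $\mu$; their total is two. We maintain a partition $(A,D,M,U)$ of $V(G)$ such that
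\begin{itemize}
\item there is no edge between $A$ and $U$,
\item $\mu(D)\le\mu(A)/\tau$ and $|A\cap X|\le2|X|/3$, and
\item $M$ is the union of the branch sets of a model of an induced subgraph of $H$, and each branch set meets $X$, has radius at most $2\rho$, and has at most $2\rho\Delta+1$ vertices.
\end{itemize}
Initially $U=V(G)$. If all of $H$ is modeled, or if $|U\cap X|\le2|X|/3$, we are done. Otherwise choose an unmodeled vertex $x$ of $H$ and a vertex $v\in U\cap X$. Let $K_1,\dots,K_p$ be the branch sets of the modeled neighbors of $x$, and put $S_i=N(K_i)\cap U$. Apply the first possible rule.
\begin{enumerate}
\item If $\mu(S_i)\le\mu(K_i)/\tau$ for some $i$, move $K_i$ to $A$ and $S_i$ to $D$. The new $A$ avoids the old $U$, so it contains less than a third of $X$.

\item Suppose some $S_i$ is at distance more than $2\rho$ from $v$ in $G[U]$. The balls of radius $\rho$ around $\{v\}$ and $S_i$ in $G[U]$ are disjoint. Choose one containing at most half of $U\cap X$, and let $B_0\subseteq\dots\subseteq B_\rho$ be the balls around its center set. As the first rule does not apply, $\mu(B_0)\ge1/(\tau|X|)$. Since $(1+1/\tau)^\rho\ge4\tau|X|$, some $j<\rho$ satisfies $\mu(B_{j+1}\setminus B_j)\le\mu(B_j)/\tau$. Move $B_j$ to $A$ and $B_{j+1}\setminus B_j$ to $D$. In terms of the old $U$, the new $A$ contains at most $|X|-|U\cap X|/2<2|X|/3$ vertices of $X$.

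\item Otherwise, take $v$ together with a shortest path in $G[U]$ from $v$ to each $S_i$. Move this set to $M$ as the branch set of $x$.
\end{enumerate}
Each rule preserves the invariants. Each moves a vertex out of $U$ or from $M$ to $A$, so there are at most $2n$ steps.
\end{proof}

\begin{corollary}\label{cor:spread}
Given $G\in\G$, $\emptyset\ne X\subseteq V(G)$, and an integer $t\ge2$, one can sample in time $(nt)^{\Oh(1)}$ an $X$-balanced set $D\cup M$ such that $|M|\le(t\log(2|X|))^{\Oh(1)}$ and $\Pr[v\in D]\le1/t$ for every vertex $v$.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:prs} with $\tau=8t$ and with $H$ the complete graph on $2(2\rho+2)^a+2$ vertices. Lemma~\ref{lem:DN} excludes the first outcome. Thus, for any costs, we obtain a pair $(D,M)$ in which $D$ carries at most a $1/(4t)$ fraction of the total cost.

Start with unit costs. For $p=2t\lceil\log(2n)\rceil$ rounds, compute such a pair and double the costs on $D$. The final total cost is at most $n(1+1/(4t))^p\le n2^{p/(2t)}\le 2^{p/t}$. Hence each vertex belongs to $D$ in at most $p/t$ rounds. Output the pair from a uniformly random round.
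\end{proof}

\begin{corollary}\label{cor:depth}
Given $G\in\G$ and $2\le k\le n$, one can sample in polynomial time an induced subgraph with an elimination forest of depth $(k\log n)^{\Oh(1)}$. The subgraph contains any fixed set of at most $k$ vertices with probability at least $1/2$.
\end{corollary}
\begin{proof}
Put $r=\lfloor\log_{3/2}n\rfloor+1$. Apply Corollary~\ref{cor:spread} with $X=V(G)$ and $t=2kr$. Delete $D$, arrange $M\setminus D$ as a path at the top of the forest, and recurse on the remaining components with the same $t$. There are at most $r$ levels, so each vertex is deleted with probability at most $1/(2k)$.
\end{proof}

\subsection{Absorbing Dense Pieces}

The next lemma is the only place where the algorithm uses the absence of short books. For an integer $g\ge2$, put
\[
s=\max\{s_0,\lceil(7g^3)^{1/\varepsilon}\rceil\},\qquad L=7g^3s.
\]
Then $L\le s^{1+\varepsilon}$ and $L\le g^{\Oh(1)}$.

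\begin{lemma}\label{lem:layers}
There is an integer $c$, depending only on $\G$, such that $L\le g^c$ and the following holds. Let $G\in\G$ be given with an elimination forest of depth at most $\omega$, where $\omega\ge4$, and let $X\subseteq V(G)$ have size at most $\omega$. In time $\omega^{\Oh(g^{2c})}n^{\Oh(1)}$ one can compute sets $X\subseteq W_0\subseteq\dots\subseteq W_g$, each closed under taking ancestors, with $|W_g|<\omega^{g^c}$. For each $j<g$:
\begin{enumerate}
\item[(i)] every vertex outside $W_{j+1}$ has at most $d$ neighbors in $W_j$;
\item[(ii)] every connected set outside $W_{j+1}$ with at most $L$ vertices has fewer than $s$ neighbors in $W_j$;
\item[(iii)] every connected set $C$ outside $W_{j+1}$ with $|C|\ge L$ satisfies $|N(C)\cap W_j|<|C|/(2g^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_0$ consist of the ancestors of $X$. Given $W_j$, choose an inclusion-maximal family $\mathcal C_j$ of disjoint connected sets outside $W_j$, each with at most $L$ vertices and at least $s$ neighbors in $W_j$. Let $W_{j+1}$ consist of the ancestors of $N^+[W_j]\cup\bigcup\mathcal C_j$.

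Fewer than $2^s$ members of $\mathcal C_j$ can have the same neighborhood in $W_j$, since otherwise they form the pages of an $(s,L)$-book. Lemma~\ref{lem:nbhd} therefore gives
\[
|W_{j+1}|\le\omega\bigl((d+1)|W_j|+L|\mathcal C_j|\bigr)\le\omega\,2^{L^{\Oh(1)}}|W_j|.
\]
Together with $|W_0|\le\omega^2$, this proves the size bound for a suitable $c$. We construct $\mathcal C_j$ greedily. To find another member, try every $s$-subset of $W_j$ and search for a smallest connected set of unused vertices adjacent to all its elements. This takes time $(3|W_g|)^sn^{\Oh(1)}$.

For (i), every edge between $W_j$ and a vertex $v\notin W_{j+1}$ is oriented away from $v$. Property (ii) follows from maximality. For (iii), traverse a spanning tree of $G[C]$ by a walk with fewer than $2|C|$ vertex visits. Cut it into at most $3|C|/L$ subwalks of at most $L$ visits each. By (ii), $|N(C)\cap W_j|\le3s|C|/L=3|C|/(7g^3)$.
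\end{proof}

\subsection{Rich Sets}

Let $U$ and $T$ be disjoint vertex sets in an arbitrary graph. For $Y\subseteq T$ and $\theta\ge1$, call a connected set $C\subseteq U$ \emph{$(\theta,Y)$-rich} if
\[
|C|\le\theta\,\bigl|N(C)\cap(T\setminus Y)\bigr|.
\]
Let $A(\theta,Y)$ be the union of all $(\theta,Y)$-rich sets. This set grows with $\theta$ and shrinks as $Y$ grows. We use the thresholds $\theta_i=ig^2$.

\begin{lemma}\label{lem:rich}
For every $P\subseteq U$ there is $Y\subseteq T$ with $|Y|\le|P|/g$ such that the following holds for every component $K$ of $G[P]$ and every $i\in\{1,\dots,g\}$. If $K$ meets $A(\theta_i,Y)$, then $K$ is contained in a $(\theta_{i+1},Y)$-rich set.
\end{lemma}
\begin{proof}
Start with $Y=\emptyset$. Suppose a component $K$ meets $A(\theta_i,Y)$ but avoids $A(\theta_i,Y\cup S)$ for some $S\subseteq T$ with $|S|\le|K|/g^2$. Add $S$ to $Y$, and repeat as long as possible. Each pair $(K,i)$ is used at most once. Thus the final set satisfies $|Y|\le g|P|/g^2$.

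Now suppose $K$ meets $A(\theta_i,Y)$. Start with $C=K$ and $S=\emptyset$. While some $(\theta_i,Y\cup S)$-rich set $C'$ meets $K$, add $C'$ to $C$ and add $N(C')\cap(T\setminus Y)$ to $S$. Each step increases $|S|$ by at least $|C'|/\theta_i$. Hence the process stops, with $C$ connected and
\[
S\subseteq N(C)\cap(T\setminus Y),\qquad |C|\le|K|+\theta_i|S|.
\]
At this point $K$ avoids $A(\theta_i,Y\cup S)$. The construction of $Y$ had stopped, so $|S|>|K|/g^2$. Consequently $|C|\le(g^2+\theta_i)|S|$, and $C$ is $(\theta_{i+1},Y)$-rich.
\end{proof}

\subsection{The Splitting Step}

\begin{lemma}\label{lem:split}
There is $\eta>0$, depending only on $\G$, with the following property. Let $k\ge2$, $\omega\ge\max\{k,4\}$, and $g=\lceil k^\eta\rceil$. Let $G\in\G$ be given with an elimination forest of depth at most $\omega$ and a nonempty set $X$ of at most $\omega$ vertices. In time $\omega^{\Oh(k/g)}n^{\Oh(1)}$ one can sample disjoint sets $R$ and $Q$ such that
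\begin{enumerate}
\item[(a)] always $R\cap X=\emptyset$, $|Q|\le\omega^{\Oh(1)}$, and $R\cup Q$ is $X$-balanced;
\item[(b)] for every $Z$ with $|Z|\le k$, with probability at least $\omega^{-\Oh(k/g)}$,
\[
Z\cap R=\emptyset\qquad\text{and}\qquad|Z\cap Q|\le(k/g)\log^{\Oh(1)}\omega.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take $c$ from Lemma~\ref{lem:layers}, and put $t=g^{c+1}$ and $k^+=(d+1)k$. For this $t$, Corollary~\ref{cor:spread} gives $|M|\le g^{c'}\log^{\Oh(1)}\omega$ with a constant $c'\ge2c$. Set $\eta=1/(c'+1)$, so that $g^{c'}=\Oh(k/g)$.

\paragraph{The algorithm.}
Every choice below is uniform unless stated otherwise.
\begin{enumerate}
\item Compute $W_0,\dots,W_g$. Choose $j\in\{0,\dots,g-1\}$, and put $W=W_{j+1}$ and $\Lambda=W\setminus W_j$.
\item Sample an $X$-balanced set $D\cup M$ by Corollary~\ref{cor:spread}.
\item Choose $\Gamma\subseteq W$ of size at most $3k/t$. Let $B$ consist of $X$ and the ancestors of $\Gamma$. Let $U$ be the union of the components of $G-W$ whose neighborhoods lie in $B$, and put $T=B\cap W_j$.
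\item Choose $Y\subseteq T$ of size at most $k^+/g$ and $i\in\{1,\dots,g\}$. Compute $A=A(\theta_i,Y)$ with respect to $U$ and $T$.
\item Choose $Y'\subseteq T$ of size at most $4dk^+/g$. Form $F\subseteq U$ by including each vertex independently with probability $1/(2k)$. Put $\Uin=A\setminus F$ and $\Uout=U\setminus\Uin$.
\item Put $Q=M\cup(B\cap(D\cup\Lambda))\cup Y\cup Y'$. Let $R$ consist of the vertices outside $Q$ that are
\begin{enumerate}
\item[(R1)] in $D\setminus(B\cup\Uout)$, or
\item[(R2)] the tail of an edge with one end in $\Uin$ and the other in $\Uout$, or
\item[(R3)] in $\Uout$ and adjacent to $T\setminus(Y\cup Y')$.
\end{enumerate}
\end{enumerate}

We have $B\subseteq W$ and $|B|\le4\omega^2$. Since $\theta_{g+1}\le2g^3$, Lemma~\ref{lem:layers}(iii) gives
\begin{equation}\label{eq:small}
|C|<L\quad\text{for every $(\theta,Y)$-rich set $C$ with $\theta\le\theta_{g+1}$.}
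\end{equation}
By Lemma~\ref{lem:layers}(ii), such a set has fewer than $s$ neighbors in $T$. To test whether $v\in A$, it therefore suffices to try every nonempty $S\subseteq T\setminus Y$ with $|S|<s$. For each, we check whether some connected subset of $U$ with at most $\theta_i|S|$ vertices contains $v$ and is adjacent to all of $S$. The total running time is $\omega^{\Oh(g^{2c})}n^{\Oh(1)}$, as required.

\paragraph{Proof of (a).}
The set $R$ avoids $B\supseteq X$, and $Q\subseteq M\cup B$. All neighbors of $U$ lie in $B=T\cup(B\cap\Lambda)$. By (R2), (R3), and the definition of $Q$, no edge of $G-(R\cup Q)$ has exactly one end in $\Uout$. A component inside $\Uout$ contains no vertex of $X$. Every other component avoids $D\cup M$, because $D\setminus\Uout\subseteq R\cup Q$. Thus $R\cup Q$ is $X$-balanced.

\paragraph{Proof of (b).}
We describe a successful outcome of each random step and bound its probability, conditioned on the success of the earlier steps. Put $Z^+=N^+[Z]$, so $|Z^+|\le k^+$.

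\emph{Step 1.} The $g$ possible layers $\Lambda$ are disjoint. With probability at least $1/g$ we have $|Z\cap\Lambda|\le k/g$.

\emph{Step 2.} Let $E_1$ be the union of the components of $G[Z^+\setminus W]$ that have fewer than $L$ vertices and meet $D$. Each component of that size meets $D$ with probability at most $L/t\le1/g$. By Markov's inequality, with probability at least $1/3$,
\[
|Z\cap D|\le3k/t\qquad\text{and}\qquad|E_1|\le3k^+/g.
\]

\emph{Step 3.} We require $\Gamma$ to consist of the lowest ancestor in $W$ of each vertex of $Z\cap D$ that has one. This has probability at least $(|W|+1)^{-3k/t}\ge\omega^{-3k/g}$. We claim that then
\begin{equation}\label{eq:located}
Z\cap D\subseteq B\cup U.
\end{equation}
Vertices of $Z\cap D\cap W$ belong to $\Gamma$. Consider $v\in(Z\cap D)\setminus W$ and its component $C$ in $G-W$. Since $W$ is closed under ancestors, every vertex of $N(C)$ is an ancestor of the top vertex of $C$. It is thus an ancestor of $v$ in $W$, and belongs to $B$. Hence $C\subseteq U$.

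\emph{Step 4.} We require $Y$ to be a set given by Lemma~\ref{lem:rich} for $P=Z^+\cap U$. As $|T|\le4\omega^2$, this has probability at least $\omega^{-\Oh(k/g)}$. Say that a component of $G[P]$ \emph{straddles} an index $i$ if it meets $A(\theta_i,Y)$ without being contained in it. By Lemma~\ref{lem:rich}, each component straddles at most one index. So, with probability at least $1/g$, the union $E_2$ of the components straddling the chosen index has size at most $k^+/g$.

\emph{Step 5.} Put $E=(E_1\cap U)\cup E_2$. Since $U$ is a union of components of $G-W$, the set $E$ is a union of components of $G[P]$. Its size is at most $4k^+/g$. We require
\[
Y'=N(E)\cap T\qquad\text{and}\qquad F\cap P=E.
\]
By Lemma~\ref{lem:layers}(i), this $Y'$ has an allowed size. It is chosen with probability at least $\omega^{-\Oh(k/g)}$. The condition on $F$ has probability at least $(2k)^{-|E|}(1-1/(2k))^{k^+}\ge\omega^{-\Oh(k/g)}$.

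All steps therefore succeed with probability at least $\omega^{-\Oh(k/g)}$. Suppose they do. Then
\[
|Z\cap Q|\le|M|+|Z\cap D|+|Z\cap\Lambda|+|Y|+|Y'|\le(k/g)\log^{\Oh(1)}\omega.
\]
By~\eqref{eq:located}, no vertex of $Z\setminus U$ lies in $R$. Let $z\in Z\cap U$, and let $K$ be its component in $G[P]$. There are three cases.
\begin{itemize}
\item If $K\subseteq E$, then $K\subseteq F\subseteq\Uout$, and $N(K)\cap T\subseteq Y'$.
\item If $K$ avoids both $E$ and $A$, then $K\subseteq\Uout$. Moreover $N(K)\cap T\subseteq Y$, since a single vertex with a neighbor in $T\setminus Y$ is rich.
\item If $K$ avoids $E$ and meets $A$, then it does not straddle $i$ and avoids $F$. Hence $K\subseteq\Uin$. Lemma~\ref{lem:rich} and~\eqref{eq:small} give $|K|<L$. Since $K$ is not part of $E_1$, it avoids $D$.
\end{itemize}
In each case, neither (R1) nor (R3) applies to $z$, and $K$ lies entirely in $\Uin$ or entirely in $\Uout$. All out-neighbors of $z$ in $U$ belong to $K$, so (R2) does not apply either. Thus $Z\cap R=\emptyset$.
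\end{proof}

\subsection{Main Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:depth} and replace $G$ by the sampled subgraph. With probability at least $1/2$ it contains $Z$; we condition on this event. Let $\omega=2^{\Oh(\lambda)}$, with $\omega\ge\max\{k,4\}$, bound the depth of its elimination forest. Take $g$ from Lemma~\ref{lem:split} and put
\[
h=\lceil g^{1/3}\rceil,\qquad\kappa=\lceil k/h\rceil,\qquad m=h(\lfloor\log_{3/2}\omega\rfloor+1),\qquad q=\frac1{2k(\omega+m)}.
\]

\paragraph{The recursion.}
A call receives a connected set $C$ and a set $Q^*$ of \emph{declared} vertices. Let $\partial C$ be the set of neighbors of $C$ that have not been deleted, and put $X=\partial C\setminus Q^*$. We start with one call for each component of $G$, with $Q^*=\emptyset$. Each call creates a bag by one of two moves.
\begin{description}
\item[Eliminate.] Let $v$ be the top vertex of $C$. Create the bag $\partial C\cup\{v\}$ and recurse on the components of $G[C\setminus\{v\}]$, keeping $Q^*$.
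\item[Split.] Apply Lemma~\ref{lem:split} to $G[C\cup X]$ and $X$, obtaining $R\subseteq C$ and $Q$. Delete $R$ and create the bag $\partial C\cup Q$. Recurse on the components of $G[C\setminus(R\cup Q)]$ with declared set $Q^*\cup Q$.
\end{description}
If $X\ne\emptyset$ and fewer than $m$ of the ancestor calls have split, the call splits with probability $q$. In all other cases it eliminates.

For each child call, $\partial C$ is contained in the bag of its parent. Every undeleted vertex eventually enters a bag. It then stays in the bags of exactly those descendant calls whose sets are adjacent to it. The bags therefore form a tree decomposition of the graph $G'$ induced by the undeleted vertices, after joining the trees of the initial calls.

Vertices eliminated along a recursion path form a chain of the elimination forest. Hence a path has at most $\omega+m$ calls. The set $X$ consists of eliminated vertices on that path, so $|X|\le\omega$, as Lemma~\ref{lem:split} requires. There are at most $n(\omega+m)$ calls, and every bag has size $\omega^{\Oh(1)}$. This proves the bounds on time and width.

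A split shrinks $X$ by a factor of at least $3/2$. Indeed, for a child with sets $C'$ and $X'$, we have $X'\subseteq X$, and $C'\cup X'$ is connected in $G[C\cup X]-(R\cup Q)$.

\paragraph{Good runs.}
Call a recursive call \emph{relevant} if $C\cap Z\ne\emptyset$, and \emph{heavy} if $|C\cap Z|\ge\kappa$. A relevant call \emph{should split} if it is heavy and
\begin{itemize}
\item $|X\cap Z|\ge\kappa$, or
\item its parent split and $X\ne\emptyset$.
\end{itemize}
Otherwise it should eliminate. A run is \emph{good} if all relevant calls make these moves and all their splits satisfy Lemma~\ref{lem:split}(b). A good run deletes no vertex of $Z$, because a call deletes only vertices of its own set $C$.

Consider a path of relevant calls in a run that is good so far. Each maximal sequence of consecutive splits has length at most $\lfloor\log_{3/2}\omega\rfloor+1$. It starts with at least $\kappa$ vertices of $Z$ in $X$. Between two such sequences $X$ becomes empty, so these sets of $\kappa$ vertices are disjoint. There are thus at most $k/\kappa\le h$ sequences and at most $m$ required splits on the path. In particular, the limit $m$ never forbids a required move. Incomparable calls have disjoint sets $C$, so the heavy calls lie on at most $h$ paths. Altogether, at most $hm$ relevant calls should split.

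There are at most $k(\omega+m)$ relevant calls. Revealing their choices one at a time shows that a run is good with probability at least
\[
(1-q)^{k(\omega+m)}\bigl(q\,\omega^{-\Oh(k/g)}\bigr)^{hm}
\ \ge\ 2^{-\Oh((h^2k/g)\log^2\omega)}
\ =\ 2^{-\Oh((k/h)\lambda^2)}.
\]

\paragraph{The bags of a good run.}
At a heavy call, $|X\cap Z|\le\kappa$. Indeed, splits do not enlarge $X$, and a heavy call eliminates only when $|X\cap Z|<\kappa$. At the first non-heavy call on a path, $|(X\cup C)\cap Z|\le2\kappa$, and $X\cup C$ only shrinks from then on. The splits along a path of relevant calls declare at most $m(k/g)\log^{\Oh(1)}\omega$ vertices of $Z$. Thus the bag of a relevant call contains at most
\[
2\kappa+m(k/g)\log^{\Oh(1)}\omega\le(k/h)\lambda^{\Oh(1)}
\]
vertices of $Z$. At any other call, all vertices of $Z$ in the bag lie in $\partial C$, and hence in the parent's bag. The theorem follows with $\delta=\eta/3$.
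\end{proof}

\section{Applications}

\subsection{Weighted Problems}

Dynamic programming on a pattern-sparse decomposition proceeds as in~\cite{Ned,MPP}. Only small subsets of each bag are considered.

\begin{proof}[Proof of Theorem~\ref{thm:dich}(a)]
We start with \score. Define
\[
w'(v)=\beta w(v)+\alpha_2w(\text{arcs leaving }v)+\alpha_3w(\text{arcs entering }v),
\]
and give each arc $e$ the weight $w'(e)=(\alpha_1-\al_2-\alpha_3)w(e)$. The score of $Z$ is then the total $w'$-weight of the vertices and arcs of $G[Z]$. Costs are positive integers, so a solution has at most $k$ vertices.

Sample a decomposition by Theorem~\ref{thm:main}, using $\min\{k,n\}$ as the parameter, and make it nice~\cite{Book}. Let $b=k^{1-\delta}\lambda^{\Oh(1)}$ be the bound on the intersections with bags. A state at a node consists of a subset $B$ of its bag with $|B|\le b$ and a total cost of at most $k$. We store the maximum weight of a set of that cost in the bags at or below the node that meets the current bag in $B$ and every lower bag in at most $b$ vertices.

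At an introduce node, selecting the new vertex adds its cost, its weight, and the weights of its arcs to and from $B$. At a forget node, we maximize over the two choices for the forgotten vertex. At a join node, we combine entries with the same $B$ and subtract the cost and weight of $G[B]$ once. There are at most $(k+1)2^{\Oh(b\lambda)}$ states per node.

Every set found is a feasible set of the input. A fixed optimum is considered whenever the sampling succeeds for it. Repeating $2^{\Oh(k^{1-\delta}\lambda^2)}$ times gives constant success probability. By~\eqref{eq:absorb}, the total time is $2^{\Oh(k^{1-\delta/2})}n^{\Oh(1)}$.

For the other problems, we restrict their usual dynamic programs~\cite{Book,MT} in the same way. Besides $B$ and the number of selected vertices, a state records the following.
\begin{itemize}
\item For induced forests, the partition of $B$ into components. For induced matchings, which vertices of $B$ are already matched.
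\item For \textsc{Steiner Partition}, the partition of $B$ into components, the terminal set served by each part, and the number of completed components. All terminals must be selected, and the final number of components must equal the number of terminal sets. Samples that delete a terminal are discarded.
\item For directed paths, the in- and out-degrees on $B$ and the pairing of path ends, allowing the two ends of the whole path to have been forgotten.
\item For a connected pattern of bounded degree, the map from $B$ into the pattern and which of the $\Oh(|B|+1)$ components outside its image are already embedded.
\end{itemize}
Each case has $2^{\Oh((b+1)\log k)}$ states for a fixed $B$, so the same time bound holds.
\end{proof}

\subsection{Tame Classes}\label{sec:classes}

A family of balls has \emph{ply} at most $p$ if every point lies in the interior of at most $p$ of them.

\begin{corollary}
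For fixed $H$, $p$, and $r$, the following classes are tame.
\begin{enumerate}
\item $H$-minor-free graphs.
\item Every hereditary class of bounded maximum degree with strongly sublinear separators.
\item Graphs drawable in the plane with at most $p$ crossings per edge.
\item Intersection graphs of balls of ply at most $p$ in $\mathbb R^r$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first, third, and fourth classes have strongly sublinear separators by~\cite{AST}, \cite{DEW}, and~\cite{MTTV}, respectively. Consider an $(s,\ell)$-book and put $N=2^s$. It suffices to show that $s$ is bounded or $N\le(2\ell)^{\Oh(1)}$.

The book contains $K_{s,N}$ as a minor, and its spine vertices have degree at least $N$. This bounds $s$ in the first two cases.

In the third case, fix three spine vertices and connect them by a minimal tree through each page. This gives a subdivision of $K_{3,N}$ with at most $N(\ell+2)$ edges. Every drawing of $K_{3,N}$ has at least $\lfloor N/2\rfloor\lfloor(N-1)/2\rfloor$ crossings~\cite{Zar}. Hence $N=\Oh(\ell)$.

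In the fourth case, a volume argument shows that a set of diameter at most $\gamma x$, where $\gamma\ge1$, meets $\Oh(\gamma^r)$ balls of radius at least $x$. Let $x$ be the radius of the smallest spine ball $y$. If $s$ is large, the union of the balls in each page has diameter more than $x$, since it meets all spine balls. Each page therefore contains a ball of radius at least $x/(2\ell)$. Follow a path in the page from a neighbor of $y$ to the first such ball. The earlier balls have total diameter less than $x$, so this ball is within distance $x$ of $y$. By the volume bound, $N=\Oh(\ell^r)$.
\end{proof}

\section{Lower Bounds}

\subsection{Pattern-Sparse Decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
It remains to show that a hereditary class satisfying Definition~\ref{def:sparse} with constants $c,\delta$ is tame. Taking $k=n$ and $Z=V(G)$ bounds the treewidth by $n^{1-\delta}\log^{\Oh(1)}n$. This gives strongly sublinear separators.

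Choose $\varepsilon>0$ with $(1+\varepsilon)(1-\delta)<1$, and suppose the class contains $(s,s^{1+\varepsilon})$-books for arbitrarily large $s$. Let $G$ be induced by such a book, so $2^s\le n\le2^{2s}$. Let $Z$ consist of the spine and $r=\lceil2c\rceil+1$ pages chosen independently and uniformly. Put $k=\lceil s+rs^{1+\varepsilon}\rceil$.

Call an outcome of the random decomposition \emph{suitable} for $Z$ if it satisfies the displayed condition in Definition~\ref{def:sparse}. Over both random choices, this has probability at least $2^{-2cs-o(s)}$.

Fix an outcome that is suitable for at least one choice of $Z$. Its graph $G'$ contains the spine. Its bags have size $s^{\Oh(1)}$, and each contains $o(s)$ spine vertices. Choose a bag whose removal leaves at most $s/2$ spine vertices in each component. Every page contained in $G'$ meets this bag, since otherwise it would connect all $s-o(s)$ spine vertices outside the bag. So $G'$ contains only $s^{\Oh(1)}$ entire pages. The fixed outcome is therefore suitable for the random $Z$ with probability at most
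\[
\bigl(s^{\Oh(1)}/2^s\bigr)^r=2^{-rs+o(s)}.
\]
Averaging over outcomes gives a contradiction for large $s$.
\end{proof}

\subsection{Hardness of \score}

We use only unit costs, $\alpha_1=\beta=1$, and $\alpha_2=\alpha_3=0$. Edges can then be oriented arbitrarily. Write $x_v\in\{0,1\}$ to indicate whether $v$ is selected. A \emph{constraint} on an edge $uv$ forbids one value of $(x_u,x_v)$. Given a set of \emph{marked} vertices and a set of constraints, consider
\[
\#\{\text{selected marked vertices}\}-(n+1)\,\#\{\text{violated constraints}\}.
\]
Up to an additive constant, this is an integer combination of the terms $x_v$ and $x_ux_v$ with $uv\in E(G)$. Thus one instance of \score{} decides whether some set of exactly $k$ vertices satisfies all constraints and contains at least a given positive number of marked vertices. With $k$ instances we handle sets of size at most $k$. Equality constraints force a connected set to be selected entirely or not at all.

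\begin{proof}[Proof of Theorem~\ref{thm:dich}(b)]
Suppose the problem can be solved on $\G$ in randomized time $2^{\Oh(k^{1-\delta})}n^{\Oh(1)}$, where $0<\delta<1$. We find $\gamma>0$ and infinitely many $m$ for which $3$-SAT with $m$ clauses can be solved in time $2^{\Oh(m^{1-\gamma})}$, given a graph of $\G$ and its relevant structure as advice. There are $2^{\Oh(m\log m)}$ formulas. We can therefore reduce the error and fix the random bits with polynomial overhead. The resulting circuits contradict Hypothesis~\ref{hyp}.

\paragraph{Case 1: $\G$ does not have strongly sublinear separators.}
Put $\varepsilon=\delta/6$. For infinitely many $n$, some $n$-vertex $G\in\G$ has no balanced separator of size at most $n^{1-\varepsilon}$. Let $m=\lfloor n^{1-3\varepsilon}/6\rfloor$.

Given a formula with $m$ clauses, build a graph $H$ with two adjacent vertices for each literal occurrence: a marked \emph{witness} and a \emph{copy}. Join the copies of each variable in a path with equality constraints. Join the witnesses of each clause in a triangle, and forbid selecting two of them. Require the copy of each selected witness to have the value that satisfies its literal. The graph $H$ has $6m$ vertices and maximum degree three. The formula is satisfiable if and only if $m$ marked vertices can be selected.

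Apply Lemma~\ref{lem:prs} to $G$ and $H$, with uniform costs, $X=V(G)$, and $\tau=\lceil4n^\varepsilon\rceil$. Its second outcome would be a balanced separator of size at most $n^{1-\varepsilon}/2+\Oh(n^{1-2\varepsilon}\log n)$, which is impossible for large $n$. So we obtain a model of $H$. Put equality constraints inside the branch sets and transfer the constraints of $H$ to edges between them. Mark one vertex in the branch set of each witness. Using $k\le n$, we decide the formula in time $2^{\Oh(n^{1-\delta})}$. This is as required, since $m=\Theta(n^{1-\delta/2})$.

\paragraph{Case 2: $\G$ has short books.}
Put $\varepsilon=\delta/2$. For infinitely many $s$, the class contains an $(s,s^{1+\varepsilon})$-book. Let $m=\lfloor s/3\rfloor$ and $r=\lceil s^\varepsilon\rceil$. Let $G\in\G$ be induced by the spine and $r2^{3\lceil m/r\rceil}$ of the pages. Then $n=2^{\Oh(s^{1-\varepsilon})}$.

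Identify the variables of the formula with distinct spine vertices. Partition the clauses into $r$ groups of size at most $\lceil m/r\rceil$. For each group and each assignment of its variables that satisfies the group, reserve a page. Mark one vertex of this page and put equality constraints on its edges. Use its edges to the spine to require that, if the page is selected, the spine agrees with the assignment.

Two pages of the same group cannot both be selected. Hence $r$ marked vertices can be selected if and only if the formula is satisfiable. In that case there is a solution with at most $s+rs^{1+\varepsilon}=\Oh(s^{1+\delta})$ vertices. We decide the formula in time $2^{\Oh(s^{1-\delta^2}+s^{1-\varepsilon})}$.
\end{proof}

\subsection{A Hard Class with Small Separators}

The final reduction encodes a clique with $\Oh(\log n)$ solution vertices per choice. This general strategy is also used for \textsc{Directed $k$-Path} on arbitrary digraphs in~\cite{ELSX}.

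\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Let $B_{s,N}$ consist of vertices $y_1,\dots,y_s$, disjoint paths $p_{j,1}\cdots p_{j,s}$ for $1\le j\le N$, and the edges $y_ip_{j,i}$. Take the class of all induced subgraphs of these graphs. They have no $4$-cycle. A segment representation uses $\{i\}\times[0,N]$ for $y_i$ and $[i-\frac12,i+\frac12]\times\{j\}$ for $p_{j,i}$.

In an $n$-vertex graph of the class, delete the vertices whose index $i$ lies in the least populated residue class modulo $\lceil\sqrt n\rceil$. Each remaining component contains at most $\sqrt n$ of the vertices $y_i$. Deleting these from the largest component breaks it into paths with at most $\sqrt n$ vertices. This gives a balanced separator of size $\Oh(\sqrt n)$.

We reduce from \textsc{Multicolored Clique}, which is $\mathsf{W}[1]$-hard~\cite{Book}. Suppose the instance has $q\ge2$ colors, $\nu\ge2$ vertices, and $N$ edges, each joining distinct colors. Put $b=\lceil\log\nu\rceil$ and use $B_{2qb,N}$. Give each color a block of $2b$ spine vertices. Encode the vertices of that color by distinct $b$-subsets of its block.

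Assign one path to each edge of the instance. Mark one vertex of the path, impose equality along it, and require that selecting it forces the two relevant blocks to encode the ends of the edge. At most one path can be selected for each pair of colors. A feasible set with $\binom q2$ marked vertices therefore yields a multicolored clique. Conversely, a multicolored clique yields such a set of size exactly
\[
k=qb+2qb\binom q2\le q^3b.
\]
If $\sigma(k)\ge q^3$, the assumed algorithm decides the instance in polynomial time. Otherwise $k$, and hence $\nu$, is bounded by a computable function of $q$, and we use brute force.
\end{proof}

\section{Conclusion}

Pattern-sparse tree decompositions exist exactly in the hereditary classes with strongly sublinear separators and no short books. Under Hypothesis~\ref{hyp}, these are also exactly the hereditary classes on which \score{} can be solved in time $2^{\Oh(k^{1-\delta})}n^{\Oh(1)}$ for some $\delta>0$. Our proof loses polynomial factors at several points, and our algorithm is randomized. This leaves two questions.
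\begin{quote}
How does the best exponent of $k$ on a tame class depend on the size of its separators and the size of the pages in its books?
\end{quote}
\begin{quote}
Can the solutions be counted exactly, and deterministically, in time $2^{\Oh(k^{1-\delta})}n^{\Oh(1)}$ on every tame class?
\end{quote}

\end{document}
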